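# Two-loop chiral expansion of nucleon PDFs at $x\sim1$ and $x\sim m_\pi/M_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the chiral expansion of nucleon parton distributions from one loop to two. At $x\sim1$ we obtain the $m_\pi^4\ln^2m_\pi$ term of the unpolarized, helicity and transversity distributions. It is proportional to the distribution in the chiral limit, with a coefficient fixed by the axial coupling and the pion decay constant. At $x\sim m_\pi/M_N$ we obtain the unpolarized distributions at impact parameters $b\sim1/m_\pi$ through relative order $m_\pi^2/M_N^2$. The two-loop kernel is finite and contains no new constants. It overtakes the one-loop kernel at pion momentum fractions of order $(m_\pi/M_N)^{3/2}$.

## I. Introduction

Chiral perturbation theory (ChPT) has been applied to nucleon parton distribution functions (PDFs) in two ways. The first uses Mellin moments. It gives the leading chiral logarithms [1–3] and, for the second moment, the terms of order $m_\pi^3$ [4]. The second works directly in the momentum fraction $x$. Moiseeva and Vladimirov [5,6] showed that the expansion is organized differently at $x\sim1$, $x\sim\alpha$ and $x\sim\alpha^2$, where $\alpha=m_\pi/M_N$. They computed the leading nonanalytic correction and proposed it for all $x\gtrsim\alpha^2$. Its long-range part is the pion cloud studied in [7–9].

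All these nucleon results stop at one loop. Higher loops are known for the singular terms of pion distributions [10], for the nucleon mass [11], for the spectral functions of nucleon form factors [12], and for the axial charge [13,14]. We know of no published two-loop result for nucleon PDFs, so the accuracy and range of the one-loop formula have not been tested.

Here we supply the two-loop terms in the first two regions. For $x\sim1$ the result is Eq. (4) with Table I. For $x\sim\alpha$ it is Eqs. (15)–(17). We check the first against the axial charge, and the two against each other through isospin conservation. We also find that, at large transverse distance, the one-loop term stops dominating before $x$ reaches $\alpha^2$.

## II. Effective operators at two-loop order

Let $q(x,\Delta^2)$, $-1<x<1$, be a generalized parton distribution (GPD) at zero skewness, in the conventions of [6]. Its forward moments are $q_j=\int dx\,x^{j-1}q(x,0)$, and a ring denotes the chiral limit.

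We use two-flavor ChPT with exact isospin and no explicit $\Delta(1232)$. The constants $F$ and $g$ are the decay constant and the axial coupling in the chiral limit, $m$ is the lowest-order pion mass, and $M\sim4\pi F$ is the nucleon mass. All statements hold order by order in this theory, and remainders are estimated by its power counting.

We write $U=u^2=s+i\boldsymbol\tau\cdot\boldsymbol\phi$ with $s=\sqrt{1-\phi^2}$. The terms of the lowest-order Euclidean heavy-baryon Lagrangian that we need are

$$
\begin{aligned}
\mathcal L={}&\frac{F^2}{2}\Big[(\partial\boldsymbol\phi)^2+(\boldsymbol\phi\cdot\partial\boldsymbol\phi)^2+m^2\phi^2+\frac{m^2}{4}\phi^4\Big]\\
&+N^\dagger\Big[\partial_4+\frac i4\boldsymbol\tau\cdot(\boldsymbol\phi\times\partial_4\boldsymbol\phi)+\frac g2\sigma_i\tau^a\Big(\partial_i\phi^a+\frac12\phi^a\,\boldsymbol\phi\cdot\partial_i\boldsymbol\phi\Big)\Big]N .
\end{aligned}\tag{1}
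$$

The two-pion term in the second line is the Weinberg–Tomozawa (WT) vertex.

The moment $q_j$ is the matrix element of a local operator with $j$ light-cone indices. If the effective operator contains nucleon fields, the nucleon momentum can carry these indices. An $\ell$-loop graph is then of order $m^{2\ell}$ when all its vertices are of lowest order, and smaller otherwise. A purely pionic operator needs $j$ derivatives, or $j+1$ in the chiral-odd case, so its $\ell$-loop graphs start at order $m^{2\ell+j-1}$ or higher.

A term $\ln^\ell m$ requires $\ell$ loops. Hence for $j\ge2$ the term $m^{2\ell}\ln^\ell m$ is determined by the lowest-order Lagrangian and by nucleon operators without pion derivatives. This also holds for $j=1$, except for the isovector vector and axial currents, which contain one-derivative pion operators.

Chiral symmetry fixes the operators without derivatives. For each spin structure there is one for every isospin multiplet contained in the chiral representation of the quark operator. Their isospin structures are:

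- $1$, for the singlet;
- $u^\dagger\tau^au$ and $u\tau^au^\dagger$, for $(3,1)\oplus(1,3)$;
- $u\tau^Au$, $\mathrm{Tr}(\tau^AU)$ and their conjugates, with $\tau^A=(1,\tau^a)$, for the chiral-odd $(2,2)$.

Only the parts even in $\phi$ contribute, at any number of loops. To see this, place the nucleon at the origin and reflect $\mathbf x\to-\mathbf x$ without changing the sign of $\phi$. The pion action is invariant and every $g$-vertex changes sign, so a nonzero graph has an even number of $g$-vertices. These are the only vertices of the Lagrangian with an odd number of pions. The operator must therefore supply an even number.

The even part of each operator has the form $\mathring q_j\,N^\dagger ON$, with $O$ listed in Table I in terms of

$$
T=s\,\tau^3+\frac{\phi^3\,\boldsymbol\tau\cdot\boldsymbol\phi}{1+s},\qquad
T'=\tau^3-\frac{\phi^3\,\boldsymbol\tau\cdot\boldsymbol\phi}{1+s}.\tag{2}
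$$

The leading logarithms are thus multiplicative and independent of $j$ to all loop orders. The extra generating functions of [6] never enter them, since they multiply terms that are odd in $\phi$ or vanish when the pion fields are at one point.

## III. Chiral structure of the nucleon at $x\sim1$

Define

$$
L=\frac{m^2}{(4\pi F)^2}\ln\frac{m^2}{\Lambda^2},\tag{3}
$$

where $\Lambda$ is the chiral renormalization scale. For every $j\ge2$ we find

$$
q_j=\mathring q_j\,\big(1+c_1L+c_2L^2\big)+\dots,\tag{4}
$$

with the coefficients of Table I. The dots stand for terms of order $m^2$, $m^3$, $m^4\ln m$ and higher, which involve further low-energy constants. Because the factor is the same for all these moments, it multiplies $\mathring q(x)$ away from $x=0$. Equation (4) also holds for both tensor charges and for the isoscalar axial charge. The $c_1$ are the known one-loop coefficients [1–3].

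**Table I.** Operators and leading logarithms. The symbols $\Delta q$ and $\delta q$ denote helicity and transversity.

| Distribution | $O$ | $c_1$ | $c_2$ |
|---|---|---|---|
| $u+d$ | $1$ | $0$ | $0$ |
| $u-d$ | $T$ | $-1-3g^2$ | $\frac32g^2+\frac{19}2g^4$ |
| $\Delta u+\Delta d$ | $\sigma_3$ | $-3g^2$ | $-\frac32g^2+\frac{19}2g^4$ |
| $\Delta u-\Delta d$ | $\sigma_3T$ | $-1-2g^2$ | $g^2+4g^4$ |
| $\delta u+\delta d$ | $\sigma_\perp s$ | $-\frac32-3g^2$ | $-\frac98+3g^2+\frac{19}2g^4$ |
| $\delta u-\delta d$ | $\sigma_\perp T'$ | $-\frac12-2g^2$ | $\frac38+4g^4$ |

### A. Integrals

We work in $4-2\epsilon$ dimensions and use the standard relation between leading poles and leading logarithms [15]. Suppose the two-loop graphs give $A\,m^{-4\epsilon}/\epsilon^2$, and the one-loop graphs with a counterterm give $B\,m^{-2\epsilon}/\epsilon^2$. The nonlocal pole $\ln m/\epsilon$ cancels only if $B=-2A$, and this leaves $A\ln^2m^2$. It is therefore enough to find the double pole. We write $\doteq$ for equality of leading poles.

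At the position of the nucleon, $\phi$ creates S-wave pions and $\partial_i\phi$ creates P-wave pions. The mixed propagator vanishes. With $\omega^2=k^2+m^2$, the corresponding measures and one-loop integrals are

$$
d\rho=\frac{d^{3-2\epsilon}k}{(2\pi)^{3-2\epsilon}\,2\omega F^2},\qquad
d\rho_P=\frac{g^2k^2}{12}\,d\rho,\qquad
D=\int d\rho,\qquad I=\int\frac{d\rho_P}{\omega^2}.
$$

Here $D\doteq-m^2/[(4\pi F)^2\epsilon]$, so the final result follows from the replacement $D\to L$.

A one-loop pole comes from the $d\omega/\omega$ term of the integrand at large $\omega$. Expanding $k$ and $k^3$ gives $I\doteq g^2D/4$ and

$$
\int\frac{d\rho}{\omega^2}\doteq-\frac{2D}{m^2},\quad
\int d\rho\,\omega^2\doteq\frac{m^2D}{4},\quad
\int\frac{d\rho_P}{\omega^4}\doteq-\frac{2I}{3m^2},\quad
\int d\rho_P\doteq-\frac{m^2I}{4}.\tag{5}
$$

Odd powers of $\omega$ give no pole. Neither do powers more negative than those shown.

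Only two integrals fail to factorize:

$$
J=\iint\frac{d\rho_{P1}\,d\rho_{P2}}{\omega_1\omega_2(\omega_1+\omega_2)^2},\qquad
W=\iint d\rho_1\,d\rho_2\,\frac{(\omega_1-\omega_2)^2}{(\omega_1+\omega_2)^2}.
$$

In the sector $\omega_1<\omega_2$ put $\omega_1=m/v$ and $\omega_2=m/(vw)$. The integrand becomes $v^{4\epsilon}w^{2\epsilon}$, times integer powers, times a function regular at $v=0$ and $w=0$. The double pole is a Taylor coefficient divided by $(4\epsilon)(2\epsilon)$. This is half the product of the one-loop poles obtained by expanding the kernel in $\omega_1/\omega_2$. The second sector supplies the other half.

For $J$ the only contributing term of the expansion is $-2/\omega_2^4$. For $W$ the contributing terms are $1+8\omega_1^2/\omega_2^2$. Using (5),

$$
J\doteq-\tfrac13I^2,\qquad W\doteq-3D^2.\tag{6}
$$

### B. Graphs

A two-loop graph has either two pion propagators with all ends on the nucleon line, or one such propagator with a tadpole insertion. Every vertex on the line contains an even number of S-wave fields. A single S-wave propagator must therefore close on one vertex.

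It follows that the factor in (4) is a product $Z_PZ_S$ through two loops. The factor $Z_P$ collects the graphs with $g$-vertices and the operator at $\phi=0$. The factor $Z_S$ collects the graphs without $g$-vertices.

Contracting two fields in the quartic pion terms of (1) changes the quadratic Lagrangian to

$$
\tfrac12F^2\big[(1+D)(\partial\boldsymbol\phi)^2+m^2(1+\tfrac32D)\phi^2\big].
$$

The propagator then has residue $1-D$ and squared mass $m^2(1+D/2)$. The tadpole on a $g$-vertex gives a factor $1+D/2$, and the tadpole on the WT vertex vanishes. In the one-loop terms we must therefore replace

$$
D\to D(1-D/2),\qquad I\to I(1+D/2).\tag{7}
$$

**P waves.** The remaining graphs in $Z_P$ are those of the static source model [16]. Let $G_A=\sigma_i\tau^a$, so that $G_AG_A=9$ and $G_BG_AG_B=G_A$. Normalize the zero-pion component of the nucleon state to one. Rayleigh–Schrödinger perturbation theory gives the two-pion and one-pion components

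$$
\psi_{AB}=\frac1{\omega_1+\omega_2}\Big(\frac{G_BG_A}{\omega_1}+\frac{G_AG_B}{\omega_2}\Big),\qquad
\psi_A=-\frac{G_A}{\omega_1}\Big[1-\int\frac{8\,d\rho_{P2}}{\omega_2(\omega_1+\omega_2)}\Big].\tag{8}
$$

The correction in $\psi_A$ is the sum of the two reabsorption terms and the mass shift:

$$
-\frac9{\omega_1(\omega_1+\omega_2)}-\frac1{\omega_2(\omega_1+\omega_2)}+\frac9{\omega_1\omega_2}=\frac8{\omega_2(\omega_1+\omega_2)}.
$$

Define $\lambda_{1,2}$ by $G_AOG_A=\lambda_1O$ and $G_AG_BOG_AG_B=\lambda_2O$. Pauli algebra gives $(\lambda_1,\lambda_2)=(9,9)$ for $O=1$, $(-3,-15)$ for $O=\sigma$ or $\tau$, and $(1,25)$ for $O=\sigma\tau$. After symmetrizing in $\omega_1$ and $\omega_2$, Eq. (8) yields

$$
\langle\psi|O|\psi\rangle=O\big[1+\lambda_1I+(\tfrac12\lambda_1^2-8\lambda_1)I^2+(\lambda_2-\lambda_1^2)J\big].
$$

Dividing by the norm, which is the case $O=1$, we obtain

$$
Z_P^{\sigma}=Z_P^{\tau}=1-12I+168I^2+48J,\qquad
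Z_P^{\sigma\tau}=1-8I+96I^2+96J.\tag{9}
$$

With (6) and (7) these become

$$
Z_P^{\sigma}=Z_P^{\tau}=1-3g^2L+\big(\tfrac{19}2g^4-\tfrac32g^2\big)L^2,\qquad
Z_P^{\sigma\tau}=1-2g^2L+(4g^4-g^2)L^2.\tag{10}
$$

**S waves.** Contractions within the operator replace $T$ by $\frac13(1+2\langle s\rangle)\tau^3$ and $T'$ by $\frac13(2+\langle s\rangle)\tau^3$. Here

$$
\langle s\rangle=1-\tfrac32D\,(1-D/2)-\tfrac{15}8D^2=1-\tfrac32D-\tfrac98D^2,
$$

which is the known series for the quark condensate [17].

The WT vertex creates a pion pair with amplitude $\frac14\epsilon^{abc}\tau^c(\omega_1-\omega_2)/(\omega_1+\omega_2)$, up to a phase. This pair is antisymmetric in isospin, so the symmetric two-pion terms of $T$, $T'$ and $s$ cannot absorb it. Two WT vertices, together with their contribution to the norm, give

$$
\tfrac1{16}W\,(\tau^cO\tau^c-3O).\tag{11}
$$

This is $-\frac14WO\doteq\frac34D^2O$ for an isovector operator and zero for an isoscalar one. Altogether,

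$$
Z_S^{T}=1-L+0\cdot L^2,\qquad Z_S^{T'}=1-\tfrac12L+\tfrac38L^2,\qquad Z_S^{s}=1-\tfrac32L-\tfrac98L^2,\tag{12}
$$

and $Z_S=1$ for the chiral singlets. The products of (10) and (12) are the entries of Table I.

### C. Comparison with the axial charge

The first moment of $\Delta u-\Delta d$ also receives a contribution from the pion current. Introduce a constant axial field $a_i^a$, normalized so that its nucleon coupling is $\frac g2\sigma_i\tau^aa_i^a$ at $\phi=0$. Its pion coupling is $F^2a_i^a(s\,\partial_i\phi^a-\phi^a\partial_is)$. Up to a total derivative, this starts with $-F^2a_i^a\phi^2\partial_i\phi^a$.

The three pions can end on the cubic $g$-vertex, on one linear and one WT vertex, or on three linear vertices. Give them Euclidean momenta $p_r=(\nu_r,\mathbf k_r)$ with zero sum. After the spin and isospin sums, each case contributes to $g_A/g$ the integral

$$
\frac1{F^4}\int\frac{d^dp_1\,d^dp_2}{(2\pi)^{2d}}\,\frac{f}{\prod_r(p_r^2+m^2)},
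$$

with $f$ given in Table II. Poles in $\nu_r$ are taken as principal values. The omitted terms contain $\delta(\nu_2)\delta(\nu_3)$. They are three-dimensional two-loop integrals and have no double pole.

The double pole is half the sum of three products, one for each line $r$. Each product is the pole of the loop formed by the other two lines, expanded in $p_r$, times the pole of the remaining $p_r$ integral.

**Table II.** Double poles of the three-pion graphs, in units of $D^2$, including the factor $1/2$.

| $f$ | $r=1$ | $r=2$ | $r=3$ |
|---|---|---|---|
| $-p_1^2/4$ | $-1/8$ | $-1/4$ | $-1/4$ |
| $2\,\mathbf k_1\!\cdot\!\mathbf k_2\,(\nu_1-\nu_3)/(3\nu_2)$ | $-1/8$ | $1/24$ | $1/8$ |
| $g^2[\mathbf k_1^2\,\mathbf k_2\!\cdot\!\mathbf k_3+(\mathbf k_1\!\cdot\!\mathbf k_2)(\mathbf k_1\!\cdot\!\mathbf k_3)]/(3\nu_2\nu_3)$ | $-g^2/2$ | $g^2/24$ | $g^2/24$ |

The entries sum to $-(7+5g^2)/12$. Adding $c_2=g^2+4g^4$ gives

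$$
g_A=g\Big[1-(1+2g^2)L+\Big(-\frac7{12}+\frac7{12}g^2+4g^4\Big)L^2\Big]+\dots\tag{13}
$$

The coefficient of $m^4\ln^2(m/\Lambda)/(4\pi F)^4$ is thus $-\frac73g(1-g^2)+16g^5$, in agreement with the covariant two-loop calculation of [14]. This tests all three powers of $g$ in $c_2$.

Equation (13) also shows a new feature of the two-loop order. At one loop, $g_A$ and the higher moments of $\Delta u-\Delta d$ have the same logarithm. At two loops they do not, so normalizing those moments to $g_A$ no longer removes the leading logarithms.

Two further consequences follow from (10) and (12). First, the ratios of transversity to helicity moments are independent of $g$ through this order. Their logarithmic factors are $1+\frac12L+\frac78L^2$ for the isovector and $1-\frac32L-\frac98L^2$ for the isoscalar.

Second, consider the size of the correction to $u-d$. At $g=1.27$ its coefficient is large, $c_2\approx27$. Let $L_\pi$ be (3) written with $m_\pi^2=m^2(1+L/2)$ and $F_\pi=F(1-L)$. Using also $g_A$ at the same pion mass, we get

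$$
q_j^{u-d}=\mathring q_j^{u-d}\Big[1-(1+3g_A^2)L_\pi+\Big(\frac52+3g_A^2-\frac52g_A^4\Big)L_\pi^2\Big]+\dots\tag{14}
$$

The last coefficient is only about $0.8$ at $g_A=1.27$. The double logarithm is almost entirely absorbed by the pion-mass dependence of the one-loop parameters.

## IV. Chiral structure of the nucleon at $x\sim m_\pi/M_N$

In this region we Fourier transform from $\boldsymbol\Delta_\perp$ to the impact parameter $\mathbf b$ and take $b\sim1/m$. From here on, $m$ and $M$ denote the physical masses. For $x>0$ the unpolarized isovector distribution is

$$
q^{u-d}(\pm x,b)=2\int_x^1\frac{dy}y\,Q\Big(\frac xy,\nabla_b^2\Big)\big[n_-^{(1)}(y,b)+n_-^{(2)}(y,b)\big],\tag{15}
$$

with a relative error of order $\alpha^3$, up to logarithms. The value at $-x$ is the sea asymmetry $\bar d-\bar u$.

Here $Q(z,\Delta^2)$ is the isovector pion GPD at the given pion mass, normalized by $\int_{-1}^1\mathring Q(z,0)\,dz=1$. It is needed only to first order in $\Delta^2$. The kernel $n_-$ is the density of $\pi^+$ minus that of $\pi^-$ in the proton. For isoscalar quarks and for gluons, one uses the total pion density $n_+$ and replaces $2Q$ by the corresponding pion distribution.

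The first kernel is the known pion–nucleon term [7,8], with the physical coupling $g_{\pi N}$:

$$
n_\mp^{(1)}=C_\mp\frac{g_{\pi N}^2\,y}{16\pi^3\bar y^2}\Big[\kappa^2K_0^2\Big(\frac{\mu_Nb}{\bar y}\Big)+\mu_N^2K_1^2\Big(\frac{\mu_Nb}{\bar y}\Big)\Big],\tag{16}
$$

where $\kappa=yM$, $\bar y=1-y$ and $\mu_N^2=\kappa^2+\bar ym^2$. The two-loop kernel is

$$
n_\mp^{(2)}=\frac{8M^2y}{\pi(4\pi F)^4}\int_m^\infty d\omega\,p\,\Big\{A_\mp\,\omega^2K_0^2(\mu b)+B_\mp\frac{g^4p^2}{\omega^2}\big[(\kappa+\omega)^2K_0^2(\mu b)+\mu^2K_1^2(\mu b)\big]\Big\},\tag{17}
$$

where $p^2=\omega^2-m^2$ and $\mu^2=m^2+\kappa^2+2\kappa\omega$. The constants are

$$
(A_-,B_-,C_-)=(1,\tfrac13,2),\qquad(A_+,B_+,C_+)=(3,2,3).
$$

The integral converges for all $y>0$ and $b>0$. None of the higher-order $\pi N$ contact couplings appears.

### A. Derivation

Graphs with a nucleon operator are polynomial in $\boldsymbol\Delta_\perp$ at each order of the heavy-baryon expansion. They contribute only at $b=0$. The same holds for pion operators proportional to the equation of motion, which cancel one of the two exchanged propagators.

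The vector operators contain an even number of pions. Through two loops, a four-pion operator must have two legs contracted with each other, which renormalizes $Q$. Rescattering of the two exchanged pions contributes only at $x=0$ [10]. What remains is the pion GPD convoluted with the number density of pions, which is Eq. (15).

To compute this density we insert a complete set of states $X$ between the two pion operators, as in the multiperipheral model [18]. In the nucleon rest frame the pion has $k^0+k^3=\kappa>0$. If $X$ has excitation energy $\omega$, the static limit gives

$$
k^0=-\omega,\qquad k^3=\kappa+\omega,\qquad m^2-k^2=k_\perp^2+\mu^2.
$$

The matrix element of the light-front annihilation operator is $2\kappa\,j_X^a/(k_\perp^2+\mu^2)$, where $j_X^a$ is the amputated amplitude for $N\to X+\pi^a$. With the measure $d\kappa\,d^2k_\perp/[2\kappa(2\pi)^3]$, the density matrix in isospin is

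$$
n^{ab}(y,b)=\frac{M\kappa}\pi\sum_X\Psi_X^{a\dagger}\Psi_X^b,\qquad
\Psi_X^a=\int\frac{d^2k_\perp}{(2\pi)^2}\,\frac{e^{i\mathbf k_\perp\cdot\mathbf b}\,j_X^a}{k_\perp^2+\mu^2}.\tag{18}
$$

After the spin average we write $n^{ab}=R_+\delta^{ab}+R_-\,i\epsilon^{abc}\tau^c$. Then $n_-=2R_-$ and $n_+=3R_+$.

For $X=N$, the amplitude $\frac g{2F}\boldsymbol\sigma\cdot\mathbf k\,\tau^a$ gives the static limit of (16). Through relative order $\alpha^2$ we also need recoil and the one-loop vertex correction. Recoil is kept exactly in (16). The $\pi NN$ form factor is polynomial at this order, because its three-pion cut first appears at two loops. Only its value $g_{\pi N}$ at the pion pole therefore contributes at $b>0$.

For $X=N+\pi^c(\mathbf p)$ the tree amplitude is sufficient. The two nucleon-pole graphs have opposite energy denominators $\pm\omega$, and so combine into the commutator $[\boldsymbol\sigma\cdot\mathbf k\,\tau^a,\boldsymbol\sigma\cdot\mathbf p\,\tau^c]$. Up to phases, the WT and pole amplitudes are

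$$
j_S^a=\frac{\omega}{2F^2}\epsilon^{acd}\tau^d,\qquad
j_P^a=\frac{g^2}{2F^2\omega}\big[\boldsymbol\sigma\cdot(\mathbf k\times\mathbf p)\,\delta^{ac}+\mathbf k\cdot\mathbf p\;\epsilon^{acd}\tau^d\big].\tag{19}
$$

They do not interfere after averaging over the direction of $\mathbf p$. The two terms of $j_P$ do not interfere after the spin average. We use

$$
\epsilon^{acd}\epsilon^{bce}\tau^d\tau^e=2\delta^{ab}+i\epsilon^{abc}\tau^c,
$$

together with the angular averages $\frac23p^2\,\mathbf k\cdot\mathbf k'$ for the vector products and $\frac13p^2\,\mathbf k\cdot\mathbf k'$ for the scalar products. The two isospin structures of $j^{a\dagger}(\mathbf k')j^b(\mathbf k)$ then have the coefficients

$$
\delta^{ab}:\ \ \frac{\omega^2}{2F^4}+\frac{g^4p^2\,\mathbf k\cdot\mathbf k'}{3F^4\omega^2},\qquad\quad
i\epsilon^{abc}\tau^c:\ \ \frac{\omega^2}{4F^4}+\frac{g^4p^2\,\mathbf k\cdot\mathbf k'}{12F^4\omega^2}.\tag{20}
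$$

The sum over $X$ is $\int d\omega\,p/(4\pi^2)$. The Fourier transforms in (18) replace $1$ by $K_0^2/(4\pi^2)$, and $\mathbf k\cdot\mathbf k'$ by $[(\kappa+\omega)^2K_0^2+\mu^2K_1^2]/(4\pi^2)$. This gives (17).

For $\kappa\sim m$ the integral is dominated by $\omega\sim m$, so $n^{(2)}/n^{(1)}\sim\alpha^2$. Corrections to (19) enter at relative order $\alpha^3$. States with two spectator pions, and the exchange of four pions, enter at order $\alpha^4$.

### B. Isospin sum rule

Isospin conservation relates (17) to the results of Sec. III, which were obtained by a different method. We integrate $n_-$ over $y$ and $\mathbf b$ in the static limit, using dimensional regularization.

Put $\omega'=\frac12[\kappa+(k_\perp^2+m^2)/\kappa]$. Then $k_\perp^2+\mu^2=2\kappa(\omega+\omega')$, and the light-front measure becomes $F^2d\rho(\omega')$. The angular average of $\mathbf k^2$ is $\omega'^2-m^2+(\omega+\omega')^2$. From (20),

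$$
\int dy\,d^2b\;n_-^{(2)}=\tfrac18W+12I^2-24J+\tfrac18D^2+2g^2DI.
$$

The same steps for $X=N$ give $(6I+\frac12g^2D)(1-8I)^2$. The last factor is the P-wave vertex correction from (9).

Terms with an explicit tadpole factor $D$ mix with the contributions at $x=0$, so we set them aside. The pions then carry isospin

$$
6I-84I^2-24J+\tfrac18W.
$$

By (9) and (11), the nucleon operator carries $\frac12-6I+84I^2+24J-\frac18W$. The sum is $\frac12$, and the cancellation takes place before any of the integrals is evaluated.

### C. Range of the one-loop approximation

For $y\ll\alpha$ and fixed $mb$, the integral in (17) is dominated by $\omega\sim m^2/\kappa\gg m$. Substituting $2\kappa\omega=m^2v$ gives

$$
n_\mp^{(2)}\simeq\frac{(A_\mp+B_\mp g^4)\,m^8}{2\pi(4\pi F)^4M^2y^3}\,S(mb),\qquad
S(\beta)=\int_0^\infty dv\,v^3K_0^2\big(\beta\sqrt{1+v}\big).\tag{21}
$$

In the same limit (16) vanishes linearly in $y$, so

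$$
\frac{n_\mp^{(2)}}{n_\mp^{(1)}}\simeq\frac{A_\mp+B_\mp g^4}{2C_\mp g^2}\,\frac{M^2}{(4\pi F)^2}\,\frac{S(mb)}{K_1^2(mb)}\,\frac{\alpha^6}{y^4}.\tag{22}
$$

The two kernels are comparable at $y\sim\alpha^{3/2}$. This does not signal a failure of the chiral expansion. Corrections to (19) are of relative order $\omega/M\sim\alpha^2/y$, which is still small there. In the window $\alpha^2\ll y\ll\alpha^{3/2}$, the two-loop kernel is the leading term of the pion density.

For the partons, inserting (21) into (15) gives

$$
q^{u-d}(\pm x,b)\big|_{\text{two-loop}}\simeq n_-^{(2)}(x,b)\int_{-1}^1dz\,z^2Q(z,0),\qquad\alpha^2\ll x\ll\alpha.\tag{23}
$$

This term is of order $m^2\alpha^6/x^3$, and its normalization is fixed by one moment of the pion PDF.

If $Q(z,0)\sim z^{-\gamma}$ at small $z$, with $0\le\gamma<1$, the one-loop term is of order $m^2\alpha^{1+\gamma}x^{-\gamma}$. The two terms cross at $x\sim\alpha^{(5-\gamma)/(3-\gamma)}$, which is $\alpha^{9/5}$ for $\gamma=\frac12$. This lies parametrically above $\alpha^2$. The one-loop result of [6] therefore does not give the leading large-distance behavior throughout $x\gg\alpha^2$, and the term (17) must be included.

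At the physical pion mass these scales are close together, and a quantitative description will also need the $\Delta(1232)$. We have not determined the single logarithm $m^4\ln m$, the terms supported at $x=0$, or the region $x\lesssim\alpha^2$, where all orders of the $\pi N$ amplitude contribute.
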